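\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Divergence of the Landau series]{Divergence of the Landau Series in
Rayleigh--B\'enard Convection:\\ A Proof via Negative Prandtl Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Landau amplitude equation at the onset of Rayleigh--B\'enard
convection is a divergent power series for all Prandtl numbers outside a
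discrete set. In particular, no center manifold is analytic. The result covers
the classical rolls between rigid or stress-free plates, and every container
whose critical mode is simple and odd under a reflection. The Landau constants
grow at most factorially, and exactly factorially for all Prandtl numbers
outside a set of zero capacity. For every Prandtl number, the series is Borel
summable in all non-real directions. The proof continues the Landau constants to
a negative Prandtl number at which their leading poles can be computed to all
orders.
\end{abstract}

\maketitle

\section{Introduction}

Weakly nonlinear stability theory replaces the equations of a fluid near the
onset of instability by an ordinary differential equation for the amplitude $a$
of the critical mode. At a symmetry-breaking steady bifurcation, and at the
critical parameter value, this equation reads
\begin{equation}\label{landau}
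\dot a=c_1a^3+c_2a^5+c_3a^7+\ldots
\end{equation}
Such expansions were proposed by Landau \cite{Lan} and derived from the
equations of motion by Stuart \cite{Stu} and Watson \cite{Wat}. Herbert
\cite{Her} turned their procedure into a scheme that determines the
\emph{Landau constants} $c_k$ to any order. Whether the resulting series
converges is an old question. For plane Poiseuille flow, Sen and Venkateswarlu
\cite{SV} investigated it numerically by extrapolating computed coefficients.

Center manifold theory explains the meaning of \eqref{landau}: it is the Taylor
series of the vector field on a center manifold (cf. Vanderbauwhede and Iooss
\cite{VI}). That theory gives any finite degree of smoothness, but no
convergence. The parameterization method of Cabr\'e, Fontich and de la Llave
\cite{CFL} does give convergent series for invariant manifolds tangent to
nonresonant stable or unstable modes. It does not apply to a neutral mode.
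Indeed, King et al.~\cite{King} recently showed that resonances accumulate at a
bifurcation point, although each individual Taylor coefficient persists through
it.

In finite dimensions, center manifolds of analytic systems need not be analytic
(see van Strien \cite{vS} and Sijbrand \cite{Sij}). For planar saddle-nodes,
divergence is generic and is measured by Stokes data (see Martinet and Ramis
\cite{MR}, Kristiansen and Szmolyan \cite{KS}, and Kristiansen \cite{Kri}).
Genericity, however, says nothing about a prescribed equation. A given flow has
very few parameters, and its Stokes data result from the interaction of
infinitely many damped modes. To our knowledge, the convergence of
\eqref{landau} has not been decided for any of the classical hydrodynamic
instabilities.

Here we decide it for Rayleigh--B\'enard convection, for all Prandtl numbers $P$
outside a discrete set: the series diverges. The same is then true of the usual
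joint expansion in the amplitude and the distance from onset. No perturbation of
the Boussinesq equations and no numerical computation is involved.

The main step is to leave the physical range of $P$. The Landau constants are
rational functions of $P$, with a common pole at a negative value $P_*$. At this
value, viscous and thermal inertia cancel along the critical mode. We show that
the leading coefficients at the pole obey a scalar recursion with terms of one
sign, and hence grow factorially. We carry this growth back to $P>0$ by a
potential-theoretic argument of the type introduced by Ilyashenko \cite{Ily} and
P\'erez-Marco \cite{PM} for small divisor problems. Finally, we shrink the
exceptional set to a discrete one by Borel summation. For this, we adapt the
convolution method for irregular singular ordinary differential equations (cf.
\cite{Bra,BD,Cos}) to the Boussinesq system.

\section{The Physical Model}

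Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain,
heated from below. The velocity $u$ and the scaled deviation $\theta$ from the
conductive temperature profile satisfy
\begin{equation}\label{bous}
\begin{cases}
\eps(u_t+u\cdot\nabla u)+\nabla p=\Delta u+\rho\,\theta e_d,\qquad \nabla\cdot u=0,\\
\theta_t+u\cdot\nabla\theta=\Delta\theta+\rho\,u_d.
\end{cases}
\end{equation}
Here $\eps=1/P$, the Rayleigh number is $\rho^2$, and $e_d$ points upward.

The walls are impermeable. We impose $u=0$ on a possibly empty part $\Sigma_u$
of $\partial\Omega$; the remaining walls are flat and stress-free. We impose
$\theta=0$ on a part $\Sigma_\theta$ of positive measure; the remaining walls
are vertical and insulating.

Let $\rho_c$ be the smallest $\rho>0$ for which the linearization of
\eqref{bous} at the state of rest has a nonzero steady solution. This value does
not depend on $P$.

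Suppose that a reflection $\mathsf r$ in a vertical or horizontal plane
preserves $\Omega$, $\Sigma_u$ and $\Sigma_\theta$. If $O$ is its linear part
and $Oe_d=\pm e_d$, then
\[
T(u,\theta)=(Ou\circ\mathsf r,\ \pm\theta\circ\mathsf r)
\]
is a symmetry of \eqref{bous}. Throughout the paper we make the following
assumption.

\begin{assumption}\label{ass}
At $\rho=\rho_c$, the steady solutions of the linearized problem are the
multiples of a single real mode $\phi=(u_c,\theta_c)$. Moreover, $T\phi=-\phi$
for some symmetry $T$ of the above form.
\end{assumption}

\begin{remark}
This is the usual setting for a pitchfork bifurcation. Periodic rolls in an
infinite layer fit into it, with $\Omega$ a single roll cell (cf. Sections
\ref{free} and \ref{rigid}).
\end{remark}

\section{Notation and Basic Definitions}

Let $V$ be the space of $U=(u,\theta)\in H^1(\Omega)^{d+1}$ such that
$\nabla\cdot u=0$, $u$ is tangent to $\partial\Omega$, $u|_{\Sigma_u}=0$ and
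$\theta|_{\Sigma_\theta}=0$. By Poincar\'e's inequality,
$\|U\|=\|\nabla U\|_{L^2}$ is equivalent to the $H^1$ norm on $V$. We write
$|\cdot|_2$ for the $L^2$ norm. For $W=(v,\xi)$ and
$\tilde U=(\tilde u,\tilde\theta)$, define maps into the dual space $V'$ by
\begin{align*}
\la MU,W\ra&=\int_\Omega \eps\,u\cdot v+\theta\xi,\qquad
\la HU,W\ra=\int_\Omega \theta v_d+u_d\xi,\\
\la AU,W\ra&=\int_\Omega\nabla U:\nabla W-\rho_c\la HU,W\ra,\\
\la B(U,\tilde U),W\ra&=\int_\Omega \eps\,(u\cdot\nabla\tilde u)\cdot v+(u\cdot\nabla\tilde\theta)\,\xi .
\end{align*}
They are bounded because $H^1\subset L^4$. With $\rho=\rho_c+\mu$, system
\eqref{bous} becomes
\begin{equation}\label{abstract}
MU_t+(A-\mu H)U+B(U,U)=0.
\end{equation}

We complexify all spaces, keep $\la\cdot,\cdot\ra$ bilinear, and allow
$\eps\in\mathbb C$. The maps $M$ and $B$ are affine in $\eps$. All four forms
are invariant under $T$, the first three are symmetric, and
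\begin{equation}\label{skew}
\la B(U,\tilde U),W\ra=-\la B(U,W),\tilde U\ra .
\end{equation}

Since $H$ is compact, $A$ is Fredholm of index zero. By the choice of $\rho_c$,
it is nonnegative on real vectors, with kernel spanned by $\phi$. We fix a
bounded operator $A^\dagger:V'\to V$, independent of $\eps$, with the following
property: if $\la f,\phi\ra=0$, then $A^\dagger f$ is the solution of $AY=f$
that is $L^2$-orthogonal to $\phi$.

From $\la A\phi,\phi\ra=0$ we get
\begin{equation}\label{flux}
2\rho_c\int_\Omega\theta_c\,u_{c,d}=\|\phi\|^2>0,
\end{equation}
so neither $u_c$ nor $\theta_c$ vanishes. Therefore
\[
m=\la M\phi,\phi\ra=\eps|u_c|_2^2+|\theta_c|_2^2
\]
has exactly one zero,
\[
\eps_*=1/P_*=-|\theta_c|_2^2/|u_c|_2^2<0 .
\]

A subset of $\mathbb C$ is \emph{polar} if it supports no nonzero compactly
supported measure of finite logarithmic energy. Borel polar sets have zero
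capacity and Hausdorff dimension zero (cf. \cite{Ran}).

The \emph{Borel transform} of a formal series $F(a)=\sum_{n\ge1}F_na^n$, and the
\emph{Laplace transform} of a function $f$ in the direction $\vartheta$, are
\[
\hat F(s)=\sum_{n\ge1}\frac{F_n\,s^{n-1}}{\Gamma(n/2)},\qquad
\mathcal L_\vartheta f(a)=2\int_0^{e^{i\vartheta}\infty}e^{-s^2/a^2}f(s)\,ds .
\]
The latter is used for $|\arg a-\vartheta|<\pi/4$, where it sends
$s^{n-1}/\Gamma(n/2)$ to $a^n$. Under these transforms, $a^3\partial_a$
corresponds to multiplication by $2s^2$. Products correspond to the convolution
\begin{equation}\label{conv}
(f*h)(s)=s\int_0^1 f(s\sqrt\tau)\,h(s\sqrt{1-\tau})\,\frac{d\tau}{\sqrt{\tau(1-\tau)}} ,
\end{equation}
which is the usual convolution written in the variable $s^2$. The same formula
is used for bounded multilinear maps of vector-valued functions.

For $r>0$ and $0<\eta<\pi/8$, we will need the star-shaped domain
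\[
\Lambda=\{|s|<r\}\cup\{|\operatorname{Im}s|>|s|\sin\eta\}.
\]

\section{The Landau Series}

Set $\mu=0$. We take as amplitude the spectral projection
$a=\la MU,\phi\ra/m$ onto the critical mode. A curve $U=K(a)$ is invariant under
\eqref{abstract}, with reduced dynamics $\dot a=g(a)$, if
\begin{equation}\label{inv}
g\,MK'+AK+B(K,K)=0,\qquad \la MK,\phi\ra=ma .
\end{equation}

For $m\neq0$, equation \eqref{inv} has exactly one formal solution
\[
K=\sum_{n\geq1}K_na^n,\quad K_1=\phi,\qquad g=\sum_n g_na^n .
\]
To see this, we pair \eqref{inv} with $\phi$ and obtain
\begin{equation}\label{solv}
mg=-\la B(K,K),\phi\ra .
\end{equation}
Thus $g_0=g_1=0$, and $g_2=0$ by \eqref{skew}. In general, \eqref{solv}
determines $g_n$ from $K_1,\dots,K_{n-1}$. It is precisely the solvability
condition of the equation for $AK_n$ at order $a^n$. The normalization in
\eqref{inv} then fixes $K_n$.

The pair $(TK(-a),-g(-a))$ solves the same problem. By uniqueness, $g$ is odd
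and $TK_2=K_2$.

\begin{definition}
The \emph{Landau series} is $g(a)=\sum_{k\ge1}c_ka^{2k+1}$. We denote by
$\mathcal E$ the set of $P\in(0,\infty)$ for which its radius of convergence is
positive. An \emph{analytic center manifold} is a real analytic curve germ
$\Phi$ in $V$, with $\Phi(0)=0$ and $\Phi'(0)=\phi$, along which
$A\Phi+B(\Phi,\Phi)$ is a multiple of $M\Phi'$.
\end{definition}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}
\item The set $\mathcal E$ has no accumulation point in $(0,\infty)$. Thus the
Landau series diverges for every $a\ne0$, except for finitely many Prandtl
numbers in each compact subinterval of $(0,\infty)$.
\item For $P\notin\mathcal E$, there is no analytic center manifold.
\item For all $P>0$ outside a polar set,
\[
0<\limsup_{k\to\infty}\Big(\frac{|c_k|}{k!}\Big)^{1/k}<\infty .
\]
The upper bound holds for every $P>0$.
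\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

The divergent series nevertheless determines exact invariant manifolds over
complex sectors.

\begin{theorem}\label{sum}
Let $P>0$ and $0<\eta<\pi/8$. There are $r,\nu,a_0>0$ such that:
\begin{enumerate}
\item The series $\hat K$ and $\hat g$ converge for $|s|<r$. They extend
holomorphically to $\Lambda$, where they are $O(e^{\nu|s|^2})$.
\item Their Laplace transforms in the directions $\pm\vartheta$,
$\vartheta\in(\eta,\pi-\eta)$, define holomorphic solutions $(K^\pm,g^\pm)$ of
\eqref{inv} on the sectors
\[
\mathcal S^\pm=\{0<|a|<a_0,\ -\tfrac\pi4+2\eta<\pm\arg a<\tfrac{5\pi}4-2\eta\}.
\]
These solutions have $(K,g)$ as their asymptotic expansion at $a=0$.
\item The Landau series converges if and only if $g^+=g^-$ on $(0,a_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{lateral}.
\end{proof}

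In applications, one also expands in the distance $\mu$ from onset. Replace $A$
by $A-\mu H$ in \eqref{inv}, and require $K$ to vanish at $a=0$. The recursion
above, now ordered by total degree in $(a,\mu)$, yields a unique double series
$g(a,\mu)$. It is odd in $a$ and satisfies $g(a,0)=g(a)$. The standard weakly
nonlinear ordering counts $\mu$ as being of order $a^2$. It gives
\begin{equation}\label{wnl}
g(a,\mu)=\sum_{k\ge1}a^{2k+1}\,p_k(\mu/a^2),\qquad \deg p_k\le k,\quad p_k(0)=c_k .
\end{equation}

\begin{corollary}\label{cor}
Let $P\notin\mathcal E$. The series \eqref{wnl} diverges at every $(a,\mu)$ with
$a\ne0$ for which $\mu/a^2$ lies outside a certain polar set.
\end{corollary}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\begin{remark}
The steady expansion of Malkus and Veronis \cite{MV} does converge, by the
analytic Lyapunov--Schmidt reduction. There is no conflict with Theorem
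\ref{main}. The factorial growth comes from the term $gMK'$ in \eqref{inv},
which is absent for steady flows.
\end{remark}

\begin{remark}
A formal change of amplitude can reduce \eqref{landau} to a polynomial, but this
only moves the divergence into the velocity and temperature fields. Indeed, if
any formal reparameterization of $K$ converged, then so would its projection
$a$. The series $K$ itself would then converge, and so would $g$ by
\eqref{solv}.
\end{remark}

\subsection{An example with stress-free plates}\label{free}

Let $\Omega=(0,\pi/\alpha)\times(0,1)$, with stress-free walls, insulating sides
and $\theta=0$ on the plates. By reflection, these flows are the
$2\pi/\alpha$-periodic flows in a layer that are symmetric about the cell
boundaries.

For the critical wavenumber $\alpha=\pi/\sqrt2$, we have $\rho_c^2=27\pi^4/4$.
With $\kappa^2=\alpha^2+\pi^2$, the critical mode is
\[
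\theta_c=\cos\alpha x\,\sin\pi z,\qquad
u_c=\kappa^{-1}(-\pi\sin\alpha x\,\cos\pi z,\ \alpha\cos\alpha x\,\sin\pi z).
\]
It is simple and odd under $x\mapsto\pi/\alpha-x$, so Theorem \ref{main}
applies.

Here $|u_c|_2=|\theta_c|_2$, and hence $P_*=-1$. The term $u_c\cdot\nabla u_c$
is a gradient, while $u_c\cdot\nabla\theta_c=\frac{\pi\alpha}{2\kappa}\sin2\pi z$.
The constants $\ell$ and $\sigma$ of Appendix I are therefore $\ell=|\Omega|/96$
and $\sigma=|\Omega|/(6\pi^2)$. This gives
\[
c_1=-\frac1{24}\,\frac P{1+P},\qquad
\lim_{\eps\to-1}(1+\eps)^{2k-1}c_k=-\frac{y_k}{24\,(-36\pi^2)^{k-1}} .
\]
The factorially growing integers $y_k=1,3,21,217,\dots$ are defined in Lemma
\ref{limit}.

\subsection{An example with rigid plates}\label{rigid}

Now impose $u=0$ on both plates of the same cell. The linear problem splits into
horizontal Fourier modes with wavenumbers $j\alpha$. For each wavenumber
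$\beta>0$, the lowest critical value $\rho_1(\beta)$ is simple (cf. Yudovich
\cite{Yud} and Rabinowitz \cite{Rab}). The function $\rho_1$ is continuous and
tends to infinity as $\beta\to0$ and as $\beta\to\infty$.

Let $\alpha$ be the critical wavenumber, taken to be the largest minimizer of
$\rho_1$. Then $\rho_1(j\alpha)>\rho_1(\alpha)$ for $j\ge2$, and the mode $j=0$
is damped. The critical mode is therefore simple, with $\theta_c$ proportional
to $\cos\alpha x$. Assumption \ref{ass} holds with the same reflection as
before, and all our results apply, although $\phi$ is no longer given by simple
formulas.

\subsection{Conclusion}

The weakly nonlinear theory of B\'enard convection at onset is an asymptotic
theory, not a convergent one. Computing more Landau constants eventually makes
the approximation worse at any fixed amplitude. The exact object behind the
series is the pair of complex invariant manifolds of Theorem \ref{sum}.

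We have not shown that $\mathcal E$ is empty. Our argument thus does not decide
convergence at an individually prescribed Prandtl number. It also uses both the
Prandtl number as a parameter and the symmetry in Assumption \ref{ass}. Shear
flows and oscillatory instabilities are not covered.

\section{Appendix I: The Landau Constants at Negative Prandtl Number}

\subsection{The first Landau constant}

Since $\la B(\phi,\phi),\phi\ra=0$, we may set
\[
\chi=A^\dagger B(\phi,\phi),\qquad \ell=\la B(\phi,\phi),\chi\ra=\la A\chi,\chi\ra .
\]
Both are polynomials in $\eps$. Invariance under $T$ gives $T\chi=\chi$. Hence
$\la M\chi,\phi\ra=0$, and so $K_2=-\chi$.

\begin{lemma}\label{ell}
For every real $\eps$, we have $\ell>0$.
\end{lemma}

\begin{proof}
Integrating by parts and using \eqref{flux}, we find
\[
\int_\Omega(u_c\cdot\nabla\theta_c)\,x_d=-\int_\Omega\theta_c\,u_{c,d}\ne0 .
\]
The temperature component of $B(\phi,\phi)$ is therefore nonzero, whatever the
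value of $\eps$. Thus $A\chi\ne0$. As $A$ is nonnegative and $\chi$ is real,
$\la A\chi,\chi\ra>0$.
\end{proof}

\subsection{Removing the pole}

For $m\ne0$, we rescale the formal solution by
\[
Z(b)=m^{-1}K(mb),\qquad G(b)=m^{-2}g(mb).
\]
We write $Z=\zeta\phi+mY$, where $\zeta(b)$ is scalar and $Y(b)$ is
$L^2$-orthogonal to $\phi$. Note that
\begin{equation}\label{Gc}
G_{2k+1}=m^{2k-1}c_k .
\end{equation}

\begin{lemma}\label{poly}
The coefficients $Z_n,Y_n,\zeta_n,G_n$ are polynomials in $\eps$, and
$\deg G_n\le2n-4$ for $n\geq3$. For all $\eps\in\mathbb C$, they satisfy
\begin{equation}\label{scaled}
\begin{aligned}
G&=\la B(Z,\phi),Y\ra, &\qquad Y&=-A^\dagger\big(G\,MZ'+B(Z,Z)\big),\\
\zeta&=b-\la MY,\phi\ra, & Z&=\zeta\phi+mY .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $m\ne0$. Since $AZ=mAY$, dividing the first equation of \eqref{inv} by $m^2$
gives
\[
AY=-GMZ'-B(Z,Z).
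\]
The normalization in \eqref{inv} becomes $m\zeta+m\la MY,\phi\ra=mb$. Finally,
\eqref{solv} and \eqref{skew} give
\[
mG=-\la B(Z,Z),\phi\ra=-m\la B(Z,Y),\phi\ra=m\la B(Z,\phi),Y\ra .
\]
This proves \eqref{scaled} for $m\ne0$.

We have $Z_1=\phi$, $\zeta_1=1$, $Y_1=0$ and $G_1=G_2=0$. For $n\ge2$, equations
\eqref{scaled} read
\begin{align*}
G_n&=\sum_{i+j=n,\ j\ge2}\la B(Z_i,\phi),Y_j\ra,\\
Y_n&=-A^\dagger\Big(\sum_{i+j=n+1,\ i\ge3}j\,G_i\,MZ_j+\sum_{i+j=n}B(Z_i,Z_j)\Big),\\
\zeta_n&=-\la MY_n,\phi\ra,\qquad Z_n=\zeta_n\phi+mY_n .
\end{align*}
This recursion involves no division by $m$. As $M$, $B$ and $m$ are affine in
$\eps$, induction shows that all coefficients are polynomials, with
\[
\deg G_n\le2n-4,\qquad \deg Y_n\le2n-3,\qquad \deg Z_n\le2n-2 .
\]
By continuity, \eqref{scaled} also holds at $\eps_*$.
\end{proof}

\begin{lemma}\label{limit}
There is a constant $c>0$ such that $|G_{2k+1}(\eps_*)|\ge c^k(k-1)!$ for all
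$k\ge1$.
\end{lemma}

\begin{proof}
Set $\eps=\eps_*$. Then $\la M\phi,\phi\ra=0$, so $\psi=A^\dagger M\phi$ solves
$A\psi=M\phi$. Since $\psi$ is real and $M\phi\ne0$, we have
\[
\sigma:=\la M\phi,\psi\ra=\la A\psi,\psi\ra>0 .
\]
Moreover, $T\psi=-\psi$ and $T\chi=\chi$, and hence
\[
\la B(\phi,\phi),\psi\ra=\la A\chi,\psi\ra=\la M\chi,\phi\ra=0 .
\]

As $m=0$, system \eqref{scaled} gives $Z=\zeta\phi$ and
$Y=-G\zeta'\psi-\zeta^2\chi$. Its remaining two equations become
$G=-\ell\zeta^3$ and $\zeta=b+\sigma G\zeta'$. The infinite-dimensional problem
has thus collapsed to
\begin{equation}\label{scalar}
\zeta=b-\sigma\ell\,\zeta^3\zeta',\qquad G=-\ell\,\zeta^3 .
\end{equation}

Let $z(b)=\sum_{k\ge0}z_kb^{2k+1}$ be the formal solution of $z=b+z^3z'$, and
write $z^3=\sum_{k\ge1}y_kb^{2k+1}$. Rescaling $b^2$ by $-\sigma\ell$ in
\eqref{scalar}, we obtain
\[
\zeta_{2k+1}=(-\sigma\ell)^kz_k,\qquad G_{2k+1}=-\ell(-\sigma\ell)^{k-1}y_k .
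\]
We have $z_0=1$, and the recursion for $z_k$ contains only nonnegative terms.
Keeping just the term $b^3z'$ of $z^3z'$ shows that $z_{k+1}\ge(2k+1)z_k$. Hence
$z_k\ge k!$ and $y_k\ge z_{k-1}\ge(k-1)!$. Since $\sigma>0$, and $\ell>0$ by
Lemma \ref{ell}, the claim follows.
\end{proof}

\subsection{Returning to positive Prandtl numbers}

We use the following form of Bernstein's lemma (cf. \cite[Theorem 5.5.7]{Ran}).
If $E\subset\mathbb C$ is compact and not polar, then for each $w\in\mathbb C$
there is $L\geq1$ such that every polynomial $p$ satisfies
\begin{equation}\label{bern}
|p(w)|\le L^{\deg p}\max_E|p| .
\end{equation}
The next lemma is the standard consequence that underlies \cite{PM}.

\begin{lemma}\label{dich}
Let $p_k$ be polynomials with $\deg p_k\le Ck$. If $|p_k|^{1/k}\to0$ at all
points of a non-polar set, then this holds at every point of $\mathbb C$. The
same is true of the property $\sup_k|p_k|^{1/k}<\infty$.
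\end{lemma}

\begin{proof}
The set on which the property holds is Borel and non-polar. It therefore
supports a nonzero measure of finite energy. By Egorov's theorem in the first
case, and by countable additivity in the second, the property holds uniformly on
a compact subset $E$ of positive measure. The restriction of the measure to $E$
still has finite energy, so $E$ is not polar. Now apply \eqref{bern}.
\end{proof}

\begin{proposition}\label{polar}
The set of $\eps\in\mathbb C\setminus\{\eps_*\}$ for which
$(|c_k|/k!)^{1/k}\to0$ is polar.
\end{proposition}

\begin{proof}
By Lemma \ref{poly}, $p_k=G_{2k+1}/k!$ is a polynomial of degree at most $4k$.
By \eqref{Gc}, we have $|p_k|^{1/k}\to0$ on the set in question. By Lemma
\ref{limit}, this fails at $\eps_*$. Lemma \ref{dich} proves the claim.
\end{proof}

\section{Appendix II: Borel Summation}

Fix $\eps_0>0$ and $0<\eta<\pi/8$. In this section, $\eps$ ranges over a small
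complex disc $D$ centered at $\eps_0$. On this disc, $m$ and $\gamma=\ell/m$ are
bounded away from zero. All constants are uniform in $\eps\in D$.

\subsection{An equation with an irregular singular point}

We write
\[
K=a\phi+a^2S,\qquad S=X-\chi,
\]
so that $X$ has no constant term and $\la MX,\phi\ra=0$. By \eqref{solv} and
\eqref{skew},
\begin{equation}\label{q}
g=-a^3q(a,X),\qquad q(a,X)=m^{-1}\la B(\phi+aS,S),\phi\ra,\qquad q(0,0)=\gamma .
\end{equation}
We also introduce
\[
\tilde A=A+\la M\phi,\cdot\,\ra M\phi,\qquad Q=B(\phi,S)+B(S,\phi)+aB(S,S).
\]
Then $\tilde AX=AX$. Using $A\chi=B(\phi,\phi)$ and dividing \eqref{inv} by
$a^2q$, we arrive at
\begin{equation}\label{irr}
\gamma^{-1}\tilde AX-a^3MX'=N(a,X),
\end{equation}
where
\[
N(a,X)=(\gamma^{-1}-q^{-1})\tilde AX+M(a\phi+2a^2S)-a\,q^{-1}Q .
\]

The map $N$ takes values in $V'$. It is holomorphic and bounded in $(\eps,a,X)$
near $(\eps_0,0,0)\in\mathbb C^2\times V$. Both $N$ and $D_XN$ vanish at
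$(a,X)=(0,0)$. By Cauchy's estimates and polarization,
\begin{equation}\label{Nexp}
N(a,X)=\sum_{(j,l)\ne(0,0),(0,1)}a^jN_{jl}(X,\dots,X),\qquad \|N_{jl}\|\le C_0^{\,j+l+1},
\end{equation}
where the $l$-linear maps $N_{jl}$ depend holomorphically on $\eps$.

\begin{lemma}\label{res}
If $r$ and $D$ are small enough, then
\[
\mathcal G(s,\eps)=(\gamma^{-1}\tilde A-2s^2M)^{-1}:V'\to V
\]
exists, and is holomorphic and uniformly bounded on $\Lambda\times D$.
\end{lemma}

\begin{proof}
First let $\eps=\eps_0$. The symmetric form $\tilde A$ is positive definite,
because $A\ge0$ and $\la M\phi,\phi\ra\ne0$. It is a compact perturbation of the
inner product of $V$, and is therefore coercive. Since also $\gamma>0$, we have
\[
x:=\gamma^{-1}\la\tilde AW,\bar W\ra\ge c\|W\|^2,\qquad
y:=2|s|^2\la MW,\bar W\ra\ge c|s|^2|W|_2^2 .
\]
For $\vartheta=\arg s$,
\[
|x-e^{2i\vartheta}y|^2=(x-y)^2+4xy\sin^2\vartheta\ge(x+y)^2\sin^2\vartheta .
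\]
If $|s|<r$ and $r$ is small, we have $y\le x/2$ instead. In both cases,
\[
\big|\la(\gamma^{-1}\tilde A-2s^2M)W,\bar W\ra\big|\ge c'\big(\|W\|^2+|s|^2|W|_2^2\big),
\qquad s\in\Lambda .
\]
Replacing $\eps_0$ by $\eps$ changes the left-hand side by at most
\[
C|\eps-\eps_0|\big(\|W\|^2+|s|^2|W|_2^2\big).
\]
The inequality thus persists on a small disc $D$, with $c'/2$ in place of $c'$.
The Lax--Milgram lemma gives a uniformly bounded inverse. It is holomorphic
because the operator is.
\end{proof}

In particular, $\tilde A$ is invertible. By \eqref{Nexp}, equation \eqref{irr}
then determines each coefficient of $X$ from the preceding ones. It therefore
has only one formal solution without constant term.

\subsection{The equation in the Borel plane}

For $\nu>0$, consider the holomorphic functions on $\Lambda\times D$, with
values in a given Banach space, for which
\[
\|f\|_\nu=\frac{2\pi}{\sqrt\nu}\,\sup_{\Lambda\times D}\,(1+\nu|s|^2)\,e^{-\nu|s|^2}\,\|f(s,\eps)\|<\infty .
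\]
They form a Banach space. The Borel transform $\hat a=1/\sqrt\pi$ of the
monomial $a$ has norm $h=2\sqrt{\pi/\nu}$.

With $t=\nu|s|^2$, partial fractions give
\[
\sqrt t\int_0^1\frac{d\tau}{\sqrt{\tau(1-\tau)}\,(1+t\tau)(1+t(1-\tau))}
=\frac{2\pi\sqrt t}{(2+t)\sqrt{1+t}}\le\frac{2\pi}{1+t}.
\]
Since $\Lambda$ is star-shaped, it follows from \eqref{conv} that
\begin{equation}\label{alg}
\|f_1*f_2\|_\nu\le\|f_1\|_\nu\,\|f_2\|_\nu .
\end{equation}

\begin{proposition}\label{borel}
If $\nu$ is large, the series $\hat X$, $\hat K$ and $\hat g$ converge for
$|s|<r$. They extend to holomorphic functions on $\Lambda\times D$ with finite
norm $\|\cdot\|_\nu$.
\end{proposition}

\begin{proof}
Let $\hat N(f)$ be obtained from \eqref{Nexp} by replacing $a$ with $\hat a$,
$X$ with $f$, and products with convolutions. Let $h$ and $\delta$ be small. By
\eqref{Nexp} and \eqref{alg}, this series converges on the ball
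$\|f\|_\nu\le\delta$. On that ball,
\[
\|\hat N(f)\|_\nu\le C(h+\delta^2),\qquad
\|\hat N(f_1)-\hat N(f_2)\|_\nu\le C(h+\delta)\|f_1-f_2\|_\nu ,
\]
with $C$ independent of $\nu$ and $\delta$.

We choose $\delta$ small and then $\nu$ large. By Lemma \ref{res}, the map
$f\mapsto\mathcal G\hat N(f)$ is then a contraction of the ball. Its fixed point
satisfies
\begin{equation}\label{bp}
(\gamma^{-1}\tilde A-2s^2M)f=\hat N(f).
\end{equation}

The Taylor series of $f$ at $s=0$ is the Borel transform of some formal series
without constant term. A convolution of $n$ factors vanishes to order $n-1$ at
$s=0$, so each Taylor coefficient in \eqref{bp} involves only finitely many
terms. Comparing these coefficients shows that the formal series solves
\eqref{irr}. By uniqueness it equals $X$, and hence $f$ extends $\hat X$.

Finally, $K$ and $g$ are polynomials in $(a,X)$ without constant term, by
\eqref{q}. The claims for $\hat K$ and $\hat g$ thus follow from \eqref{alg}.
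\end{proof}

\subsection{Proof of Theorem \ref{sum}}\label{lateral}

We prove the theorem for all $\eps\in D$ at once. Part (i) is Proposition
\ref{borel}.

For part (ii), let $a\in\mathcal S^+$. There is a direction
$\vartheta\in(\eta,\pi-\eta)$ with $|\arg a-\vartheta|\le\pi/4-\eta/2$. For this
direction,
\[
\operatorname{Re}(e^{2i\vartheta}a^{-2})\ge|a|^{-2}\sin\eta .
\]
If $a_0$ is small, the Laplace integrals of $\hat X$, $\hat K$ and $\hat g$
therefore converge and are $O(|a|)$. By Cauchy's theorem, they do not depend on
the choice of $\vartheta$. They define functions $X^+,K^+,g^+$ that are
holomorphic on $\mathcal S^+\times D$. We define $X^-,K^-,g^-$ on
$\mathcal S^-\times D$ in the same way. Watson's lemma shows that these
functions have the formal series as their asymptotic expansions.

For fixed $a$, the Laplace transform is continuous in the norm $\|\cdot\|_\nu$.
We may therefore apply it term by term to \eqref{bp}, and find that $X^\pm$
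solves \eqref{irr}. The identity $\la M\hat X,\phi\ra=0$ holds near $s=0$, and
hence on all of $\Lambda$. Thus $\la MX^\pm,\phi\ra=0$. Reversing the derivation
of \eqref{irr}, we conclude that $(K^\pm,g^\pm)$ solves \eqref{inv}.

For part (iii), suppose first that $|g_n|\le C^n$. Then $\hat g$ is entire and
is $O(e^{C'|s|^2})$. For small $a>0$, we can rotate the ray of integration from
a direction $\vartheta\in(\eta,\pi/4)$ to $-\vartheta$. This gives
$g^+(a)=g^-(a)$ for small $a>0$, and then on $(0,a_0)$ by analytic continuation.

Conversely, suppose that $g^+=g^-$ on $(0,a_0)$. Since $g$ is odd, $\hat g$ is
even, and so $g^-(a)=-g^+(-a)$. Hence $g^+=g^-$ on $(-a_0,0)$ as well. The two
functions therefore agree on both components of $\mathcal S^+\cap\mathcal S^-$.
Together they define a bounded holomorphic function on the punctured disc
$0<|a|<a_0$. Its singularity at the origin is removable, and its Taylor series
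coincides with its asymptotic expansion $g$. Thus $g$ converges. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

For part (i) of Theorem \ref{main}, suppose that $g$ converges for a sequence of
distinct values $\eps_j\to\eps_0>0$. Construct $D$ and $g^\pm$ for this
$\eps_0$. For each $a\in(0,a_0)$, the function
\[
\eps\mapsto g^+(a,\eps)-g^-(a,\eps)
\]
is holomorphic on $D$. By Section \ref{lateral}, it vanishes at $\eps_j$ for all
large $j$, and so it vanishes identically. By Section \ref{lateral} again, $g$
converges for every $\eps\in D$. In particular, $(|c_k|/k!)^{1/k}\to0$ on the
whole disc $D$. A disc is not polar, which contradicts Proposition \ref{polar}.

For part (ii), let $\Phi$ be an analytic center manifold. The function
$\la M\Phi,\phi\ra/m$ is analytic and has derivative one at the origin, so we
may use it as the parameter $a$. The curve then satisfies \eqref{inv} with a
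function $g$ that is analytic by \eqref{solv}. The formal solution of
\eqref{inv} is unique, so the Taylor series of this function is the Landau
series. Hence $P\in\mathcal E$.

For part (iii), the convergence of $\hat g$ near $s=0$ gives
\[
|c_k|\le C^k\,\Gamma(k+\tfrac12)\le C^kk!
\]
for every $P>0$. The lower bound is Proposition \ref{polar}, since the map
$\eps\mapsto1/\eps$ preserves polar subsets of $\mathbb C\setminus\{0\}$.

To prove Corollary \ref{cor}, note that if \eqref{wnl} converges at $(a,\mu)$
with $a\ne0$, then $\sup_k|p_k(\mu/a^2)|^{1/k}<\infty$. For $P\notin\mathcal E$,
this bound fails at the point $0$, where $p_k(0)=c_k$. By Lemma \ref{dich}, it
can hold only on a polar set. \qed

\end{document}
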